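\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\bar{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ox}{\bar{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Costly Multidimensional Screening:\\ A Sharp Bound and Exact Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal screens an agent using prices, a productive allocation, and wasteful instruments. Yang (2021) showed that the instruments are useless if the surplus is single-crossing and the agent's types are positively correlated. We prove a bound on profit that needs neither hypothesis. Its first term is the value of a one-dimensional problem with free disposal. Its second term is the total variation distance of the type distribution from positive correlation, multiplied by the spread of profits among agents of the same productive type. The first term is best possible for every productive problem, and the coefficient of the second is best possible for every distribution. As a result, we obtain the weakest condition on the surplus under which Yang's theorem holds, and we show that positive correlation is necessary. We also determine the agent utilities for which the theorem extends to lotteries.
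\end{abstract}

\section{Introduction}

Queues, forms, and tests produce nothing. Firms use them because a customer's willingness to put up with them is informative. Yang (2021) asks when a principal who can already charge prices has any use for such instruments. His agent has a one-dimensional productive type $a$ and a multidimensional type $b$ that measures tolerance for the instruments. His main theorem says that, with additively separable preferences, the instruments go unused under two hypotheses. The \df{surplus condition} requires the productive surplus to be single-crossing. \df{Positive correlation} requires $b$ to be stochastically nondecreasing in $a$.

Less is known when the hypotheses fail. Yang shows by example that the surplus condition cannot simply be deleted. His partial converse treats distributions with a density in which a coordinate of $b$ is stochastically nonincreasing in $a$. This leaves open the case of non-monotone dependence, and it does not say how much the instruments can be worth.

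Our main result (Theorem~\ref{t:bound}) covers all surplus functions and all type distributions $\mu$, and does not assume additive separability. The expected profit $\Pi$ of any mechanism satisfies
\[
\Pi\ \le\ \bar V+d(\mu)\,\sigma .
\]
Here $\bar V$ is the value of the one-dimensional problem in which the surplus is replaced by its running maximum in the allocation. The number $d(\mu)$ is the total variation distance from $\mu$ to the positively correlated distributions with the same law of $a$. The number $\sigma$ is the largest difference in profit between two agents who share the same $a$. We show that $\bar V$ cannot be lowered for any productive problem, and that $d(\mu)$ cannot be lowered for any distribution.

This gives the exact form of both hypotheses (Theorem~\ref{t:exact}). The surplus condition can be replaced by a strictly weaker \df{cap condition}, which asks that the first best remain monotone when allocations are capped. No weaker condition on the surplus will do. Positive correlation, on the other hand, cannot be weakened at all. Its necessity does not rest on specially chosen productive preferences. In any smooth problem with a fully separating optimum, every failure of positive correlation makes some instrument profitable (Theorem~\ref{t:smooth}).

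Yang's productive allocations are deterministic. We show that his theorem extends to lotteries, for all surplus functions that it covers, exactly when the allocation and the type interact multiplicatively in the agent's utility (Theorem~\ref{t:lottery}). Otherwise it can fail even for a seller with zero costs.

The upper bound is short to prove, and the main work lies in its sharpness. By duality, $d(\mu)$ is the advantage that some bounded score has under $\mu$ over its best monotone path. A dynamic program converts that score into payments whose cumulative sums increase with $b$. For suitable preferences these sums are, up to normalization, the agent's rents. Rents that increase with $b$ can be sustained by tests.

\subsection{Related Literature}

The closest paper is Yang (2021). We use his model, his decomposition of the type space into monotone paths, and his observation that downward constraints survive along each path. The decomposition builds on Haghpanah and Hartline (2021) and Kamae and Krengel (1978).

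Yang (2026) studies one-dimensional types with private values and arbitrary allocations. He extends downward sufficiency to redistributive welfare weights, treats nonseparable ordeals, and gives sufficient and necessary conditions for a fixed menu to be robustly optimal. He also gives an approximation result for multidimensional types that are sufficiently positively correlated. We do not consider welfare weights. We allow interdependent values, and our constant is exact for each joint distribution.

Relaxing to all downward constraints goes back at least to Moore (1984) and Matthews and Moore (1987). Kr\"ahmer and Strausz (2025) characterize one-directional incentive compatibility through the monotone envelope of the allocation rule. Lemma~\ref{l:rent}(b) is a version of their rent bound for general compact type spaces. They also show that dropping one direction can change the optimum under strong interdependence, and Corollary~\ref{c:peak} is close in spirit to that finding.

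The cap condition is related to the interval dominance order of Quah and Strulovici (2009), but involves only intervals that start at the lowest allocation. Our tests act like the partial verification of Green and Laffont (1986), and they support ordered menus as in Fiat, Goldner, Karlin, and Koutsoupias (2016). The multiplicative form in Theorem~\ref{t:lottery} is the one associated with monotone differences over lotteries by Kartik, Lee, and Rappoport (2024).

Section~\ref{s:model} sets up the model, Section~\ref{s:main} states the results, and Section~\ref{s:proof} proves the first two theorems. Section~\ref{s:app} gives applications and Section~\ref{s:conc} concludes. The appendix contains the remaining proofs.

\section{Model}\label{s:model}

The agent's type is $\theta=(a,b)\in A\times B$, where $A\subset\R$ and $B\subset\R^N$ are compact. Vectors are ordered componentwise. The type has law $\mu$, and $F$ denotes both the law of $a$ and its distribution function. Productive allocations lie in a compact set $X\subset\R$. We write $\ua,\oa$ and $\ux,\ox$ for the least and greatest elements of $A$ and $X$.

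Instruments $y$ lie in a measurable space $Y$ with a distinguished element $y_0$. If the agent pays $t$, the payoffs of the agent and the principal are
\[
u(x,a)+u^B(x,y,\theta)-t\qquad\text{and}\qquad v(x,a)+v^B(x,y,\theta)+t .
\]
The functions $u$ and $v$ are continuous. The function $u$ is nondecreasing in $a$ and has strictly increasing differences. With $s=u+v$, we call $(u,s,F)$ the \df{productive problem}.

The triple $(Y,u^B,v^B)$ is the \df{costly component}. The functions $u^B$ and $v^B$ are bounded and measurable, and they vanish at $y_0$. We assume that $s^B:=u^B+v^B\le0$ and that $u^B$ is nondecreasing in $\theta$. The component is \df{strictly costly} if $s^B<0$ whenever $y\ne y_0$. It is \df{separable} if $u^B$ and $v^B$ depend only on $(y,b)$. It is \df{elementary} if it has both properties, $Y$ is finite, and $v^B=0$.

A \df{mechanism} is a measurable map $\theta\mapsto(x,y,t)$ that is incentive compatible on $A\times B$ and gives each type a payoff $U(\theta)\ge0$. Its ex post profit is $\pi=s+s^B-U$, which is bounded. Its expected profit is $\Pi=\E_\mu\pi$, and its \df{spread} is
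\[
\sigma=\sup_{a,b,b'}|\pi(a,b)-\pi(a,b')| .
\]
A mechanism has \df{no costly screening} if $y\equiv y_0$ and $(x,t)$ depends only on $a$. Let $V=V(u,s,F)$ be the highest profit of such a mechanism. Define
\[
\bar s(x,a)=\max_{x'\in X}s(\min\{x,x'\},a),\qquad \bar V=V(u,\bar s,F).
\]
The function $\bar s$ is continuous, and $\bar V\ge V$.

A law $\nu$ on $A\times B$ with marginal $F$ is \df{positively correlated} if $\nu(\mathrm da,\mathrm db)=F(\mathrm da)Q_a(\mathrm db)$ for a nondecreasing kernel $Q$. Here nondecreasing means that $a\mapsto\int g\dd Q_a$ is nondecreasing for every bounded nondecreasing Borel function $g$ on $\R^N$. With $\|\mu-\nu\|=\sup_S|\mu(S)-\nu(S)|$, put
\[
d(\mu)=\inf\big\{\|\mu-\nu\|:\ \nu\text{ is positively correlated with marginal }F\big\}.
\]

For $c\in X$, let $X_c(a)=X\cap(-\infty,c]$ if $a<\oa$, and let $X_c(\oa)=X$. The surplus satisfies the \df{cap condition} if, for every $c\in X$, there is a nondecreasing $z:A\to X$ with
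\[
z(a)\in\argmax_{x\in X_c(a)}s(x,a)\quad\text{for all }a .
\]

\subsection{Discussion of Assumptions}

\paragraph{Separability.} Yang's model is the separable case of ours. Our upper bounds hold for all costly components. Our lower bounds use only separable ones, so they hold in his model.

\paragraph{Cap Condition.} Yang's surplus condition says that if $x<x'$ and $s(x',a)>s(x,a)$, then the same inequality holds at all higher types. It implies the cap condition, by taking least maximizers. The highest type is exempt from the cap because its allocation creates no rent for anyone. By continuity, the exemption matters only if $\oa$ is an isolated point of $A$.

\paragraph{Spread.} The spread supplies the unit of money in our bound. When $v=v^B=0$, it is the largest difference in payments between agents of the same productive type. Remark~\ref{r:prim} gives a version of the bound in terms of primitives alone.

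\section{Main Results}\label{s:main}

\begin{theorem}[Sharp bound]\label{t:bound}\leavevmode
\begin{itemize}
\item[(i)] Every mechanism satisfies $\Pi\le\bar V+d(\mu)\,\sigma$.
\item[(ii)] Fix any productive problem. Let $B=A$ and $b=a$ almost surely, so that $d(\mu)=0$. Some separable component admits a mechanism with $\Pi=\bar V$. For each $\epsilon>0$, some separable, strictly costly component admits a mechanism with $\Pi=\bar V-\epsilon$.
\item[(iii)] Fix any $\mu$ and any $0\le\gamma<d(\mu)$, and let $X=[0,1]$. There are a continuous, strictly increasing $\phi:A\to(0,\infty)$ and an elementary component such that, with $u=s=\phi(a)x$, some mechanism has $\Pi>\bar V+\gamma\sigma$.
\end{itemize}
\end{theorem}

In particular, for a given productive problem, costly screening is useless under all positively correlated distributions if and only if $V=\bar V$. The next result identifies the weakest hypothesis on the surplus and the weakest hypothesis on the distribution. Its first part contains Theorem~1 of Yang (2021).

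\begin{theorem}[Exact conditions]\label{t:exact}\leavevmode
\begin{itemize}
\item[(i)] Suppose that $s$ satisfies the cap condition. Then $V=\bar V$. If $\mu$ is also positively correlated, some optimal mechanism has no costly screening. If, in addition, the component is strictly costly, every optimal mechanism has $y=y_0$ almost surely.
\item[(ii)] Suppose that $s$ violates the cap condition. Then there are a utility $u$ (with $v=s-u$), a positively correlated $\mu$ with at most three support points, and a separable, strictly costly component for which some mechanism earns more than $V$.
\item[(iii)] Suppose that $\mu$ is not positively correlated. Then there are a productive problem with $v=0$, satisfying the surplus condition, and an elementary component for which some mechanism earns more than $V$.
\end{itemize}
\end{theorem}

The productive preferences in these converses can often be fixed in advance. For the surplus, consider the following condition on efficient allocations:
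\begin{equation}\label{eq:E}
\min\argmax_{x\in X}s(x,a)\ \le\ \max\argmax_{x\in X}s(x,a')\qquad\text{for all }a<a'. \tag{E}
\end{equation}

\begin{cor}\label{c:peak}
Fix $u$ and $s$, with $s$ quasiconcave in $x$. Then $V=\bar V$ for every $F$ if and only if \eqref{eq:E} holds.
\end{cor}

For the distribution, call a productive problem \df{smooth} if $A$ and $X$ are nondegenerate intervals, $F$ has a continuous positive density $f$, and the derivatives $s_x,u_a,u_{ax}$ are continuous with $u_{ax}>0$. For an interval $J\subseteq A$, let $\mu_J$ be the law of $\theta$ given $a\in J$.

\begin{theorem}[Given preferences]\label{t:smooth}
Fix a smooth productive problem. Suppose that an allocation rule attaining $V$ is strictly increasing on a nondegenerate closed interval $J$. For every $\mu$ with marginal $F$ and every $0\le\gamma<F(J)\,d(\mu_J)$, some elementary component admits a mechanism with $\Pi>V+\gamma\sigma$.
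\end{theorem}

Suppose that $J=A$ and that the cap condition holds. Then $d(\mu)$ is the best constant for this one productive problem, whatever its functional form. Costly screening is then useless for every component if and only if $\mu$ is positively correlated. Some separation is needed for this conclusion: if $s$ is decreasing in $x$, assigning $\ux$ to everyone is optimal under every $\mu$.

\subsection{Discussion of Intuition with Three Types}

\begin{ex}[The bound is attained]
A divisible good costs nothing to produce, and $u=ax$ with $a$ uniform on $\{2,3,6\}$. Each of these three prices earns $2$, so $V=\bar V=2$. A queue is free if $b=1$ and prohibitively costly if $b=0$. The probabilities of $b=1$ at the three values are $\frac13,0,1$. Thus $a$ and $b$ have positive covariance, but $d(\mu)=\frac19$.

Offer the whole good for $3$, and offer three quarters of it for $\frac32$ to anyone who queues. The value-$6$ buyer is indifferent and buys the whole good. The value-$3$ buyer would prefer the discount but cannot queue. One third of the value-$2$ buyers take the discount. Hence $\Pi=2+\frac16$ and $\sigma=\frac32$, so $\Pi=\bar V+d(\mu)\sigma$. \qed
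\end{ex}

Reducing the quantity in the discounted option keeps the highest type away from it. Only the comparison between two neighboring types then matters, which is why a local failure of positive correlation is enough.

\begin{ex}[The cap condition]
Let $X=\{0,1,2\}$ represent no, partial, and full insurance. Suppose that three types, in increasing order, have surplus vectors $(0,2,1)$, $(0,2,-1)$, and $(0,2,-1)$. Full insurance beats no insurance only for the lowest type, so the surplus condition fails. The cap condition holds, and Theorem~\ref{t:exact}(i) applies.

Now let the vectors be $(0,1,2)$, $(0,-1,2)$, and $(0,1,2)$. Full insurance is efficient for everyone, but the cap condition fails at $c=1$. If full insurance for the lower types would leave a large rent to the highest type, the principal caps their coverage. She would then like to insure the lowest type and pay the middle type to stay out. A test keeps the lowest type from claiming that payment. \qed
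\end{ex}

\subsection{Lotteries}

A \df{stochastic mechanism} assigns to each type a transfer and a lottery over $X\times Y$, subject to the same constraints in expectation. Let $V^L$ be the best profit from lotteries over $X$ with no costly screening. Call $(u,s)$ \df{robust to lotteries} if no stochastic mechanism earns more than $V^L$, for any $B$, any positively correlated $\mu$, and any costly component. Call $u$ \df{multiplicative} if
\[
u(x,a)=\alpha(x)+\xi(a)+g(x)\phi(a)
\]
for continuous functions with $g$ and $\phi$ strictly increasing.

\begin{theorem}[Lotteries]\label{t:lottery}\leavevmode
\begin{itemize}
\item[(i)] If $u$ is multiplicative, then $(u,s)$ is robust to lotteries if and only if \eqref{eq:E} holds.
\item[(ii)] If $u$ is not multiplicative, there is a surplus $s$, strictly increasing in $x$, such that $(u,s)$ is not robust to lotteries.
\end{itemize}
\end{theorem}

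The surplus condition implies \eqref{eq:E}, and it holds for the surplus in (ii). So Yang's theorem extends to lotteries exactly for multiplicative $u$. Example~\ref{e:private} in the appendix shows a failure with $v=0$.

\section{Proof of the Main Results}\label{s:proof}

\subsection{Monotone Paths}

Write $\Delta(x;a,a')=u(x,a')-u(x,a)$. For $a\le a'$, this is nonnegative and nondecreasing in $x$. A \df{pair} is a Borel map $(x,U):A\to X\times[0,\infty)$, and its profit is $\int[s(x(a),a)-U(a)]\dd F$. A pair is \df{feasible} if
\[
U(a')\ge U(a)+\Delta(x(a);a,a')
\]
for all $a,a'$, and \df{downward feasible} if this holds for $a<a'$. Through $t=u-U$, feasible pairs correspond to mechanisms with no costly screening. Their allocation rules are nondecreasing, by strictly increasing differences.

\begin{lemma}[Yang 2021, Lemma 1]\label{l:path}
Let $\nu$ be positively correlated with marginal $F$. There are a random element $\varepsilon$, independent of $a\sim F$, and a jointly measurable map $h(a;\varepsilon)\in B$, nondecreasing in $a\in A$, such that $(a,h(a;\varepsilon))$ has law $\nu$.
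\end{lemma}

Consider a mechanism and types $\theta=(a,b)\le\theta'=(a',b')$. Type $\theta'$ can report $\theta$, and $u^B$ is nondecreasing in the type. Therefore
\begin{equation}\label{eq:down}
U(\theta')\ge U(\theta)+\Delta(x(\theta);a,a').
\end{equation}
So $(x,U)$ restricts to a downward feasible pair on each path $a\mapsto(a,h(a;\varepsilon))$. This is Yang's reconstruction step, and it does not use separability.

\subsection{The Value of the Downward Problem}

For nondecreasing $z:A\to X$, define
\[
R_z(a)=\sup\sum_{j=0}^{m-1}\Delta(z(a_j);a_j,a_{j+1}),
\]
where the supremum is over chains $\ua=a_0<\dots<a_m=a$ in $A$. The function $R_z$ is nonnegative, is nondecreasing in $z$, and does not depend on $z(\oa)$.

\begin{lemma}\label{l:rent}
(a) The pair $(z,R_z)$ is feasible, and $R_z$ is continuous.
(b) If $(x,U)$ is downward feasible and $z(a)=\sup_{r\le a}x(r)$, then $U\ge R_z$.
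\end{lemma}

\begin{proof}
(a) Refining a chain cannot lower its sum. So for $a<a'$ we may restrict the chains defining $R_z(a')$ to those through $a$. This gives
\begin{equation}\label{eq:sand}
\Delta(z(a);a,a')\le R_z(a')-R_z(a)\le\Delta(z(a');a,a').
\end{equation}
These are the two incentive constraints between $a$ and $a'$. They place the increment of $R_z$ in $[0,\Delta(\ox;a,a')]$, which gives continuity.

(b) Fix a chain $(a_j)$ ending at $a$, and types $r_j\le a_j$. List all these types as $\ua=c_0<\dots<c_k=a$. Put $M_l=\max_{i\le l}x(c_i)$ and $\rho_l=\sum_{i<l}\Delta(M_i;c_i,c_{i+1})$. We show by induction that $U(c_l)\ge\rho_l$. This is clear for $l=0$. For $l\ge1$, choose $i<l$ with $x(c_i)=M_{l-1}$. Then $M_i=\dots=M_{l-1}=x(c_i)$, so
\[
U(c_l)\ge U(c_i)+\Delta(x(c_i);c_i,c_l)\ge\rho_l .
\]
Hence $U(a)\ge\rho_k\ge\sum_j\Delta(x(r_j);a_j,a_{j+1})$. Take the supremum over the $r_j$, and then over chains.
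\end{proof}

It follows that
\begin{equation}\label{eq:V}
V(u,s,F)=\max_{z\text{ nondecreasing}}\int\big[s(z(a),a)-R_z(a)\big]\dd F .
\end{equation}
To see that the maximum is attained, use Helly's theorem to find a maximizing sequence $z_k$ with a pointwise limit $z$. Each chain sum converges, so $R_z\le\liminf R_{z_k}$. Fatou's lemma shows that $z$ is optimal.

Let $\ell(c,a)$ be the least maximizer of $s(\cdot,a)$ on $X\cap(-\infty,c]$. It is Borel, because for $r\in X$ the set $\{\ell\le r\}=\{\bar s(\min\{c,r\},a)=\bar s(c,a)\}$ is closed.

\begin{lemma}\label{l:value}
Every downward feasible pair satisfies $\int[\bar s(x(a),a)-U(a)]\dd F\le\bar V$. If $z$ attains $\bar V$ in \eqref{eq:V} and $x(a)=\ell(z(a),a)$, then $(x,R_z)$ is downward feasible and has profit $\bar V$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:rent}(b), since $\bar s$ is nondecreasing in $x$. For the second, $x\le z$ and \eqref{eq:sand} give downward feasibility, and $s(x(a),a)=\bar s(z(a),a)$.
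\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}(i)]
Let $\nu$ be positively correlated with marginal $F$. Apply Lemma~\ref{l:value} on each path of Lemma~\ref{l:path} and average over $\varepsilon$. This gives
\begin{equation}\label{eq:nu}
\E_\nu\pi\le\bar V+\E_\nu s^B\le\bar V .
\end{equation}
The positive and negative parts of $\mu-\nu$ have the same marginal on $A$, of total mass $\|\mu-\nu\|$. Disintegrate both over this marginal. At each $a$, the two conditional means of $\pi$ differ by at most $\sigma$. So $\E_\mu\pi-\E_\nu\pi\le\sigma\|\mu-\nu\|$. Now take the infimum over $\nu$.
\end{proof}

\begin{rmk}\label{r:prim}
The bound also holds with $\sigma$ replaced by
\[
L=\max_a\big[\bar s(\ox,a)-s(\ux,a)\big]+\Delta(\ox;\ua,\oa)-\Delta(\ux;\ua,\oa).
\]
Indeed, $U'=\min\{U,\Delta(\ox;\ua,a)\}$ still satisfies \eqref{eq:down}, and so $U'\ge\Delta(\ux;\ua,a)$. The function $\bar s(x(\theta),a)-U'(\theta)$ dominates $\pi$ and has spread at most $L$. The same proof applies to it.
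\end{rmk}

We will use the following case of the measurable maximum theorem (Aliprantis and Border 2006, Theorem 18.19). A continuous function maximized over a nonempty-valued correspondence with closed graph, between compact metric spaces, has a Borel maximizer.

\begin{proof}[Proof of Theorem~\ref{t:bound}(ii)]
Let $(x,R)$ be the pair with profit $\bar V$ from Lemma~\ref{l:value}. Fix $\epsilon\ge0$ and $M>\max R+2\max|u|$. Take $Y=A\sqcup\{y_0\}$, $v^B=0$, and $u^B(r,b)=-\epsilon-M\mathbf 1\{b<r\}$ for $r\in A$. The set
\[
\mathcal M=\big\{(x',r)\in X\times A:\ R(a)\ge R(r)+\Delta(x';r,a)\text{ for all }a\ge r\big\}
\]
is compact, because $R$ is continuous, and it contains every $(x(r),r)$. Offer each $(x',r)\in\mathcal M$ at the price $u(x',r)-R(r)-\epsilon$.

Type $(a,b)$ gets $R(r)+\Delta(x';r,a)$ from an option with $r\le b$. This is nonnegative for the option $(x(\ua),\ua)$, whereas options with $r>b$ give negative payoffs. A Borel choice of a best option with $r\le b$ therefore defines a mechanism. By the definition of $\mathcal M$, we may let type $(a,a)$ choose $(x(a),a)$. The profit is then $\bar V-\epsilon$.
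\end{proof}

\subsection{From Distance to Profit}

We first show that tests can sustain any finite family of menus with ordered rents.

\begin{lemma}[Tests]\label{l:test}
Let $\cE\subset\R^N$ be finite, and let $\beta:B\to\cE$ be Borel and nondecreasing. Let $(x_e,U_e)_{e\in\cE}$ be feasible pairs with $U_e\le U_{e'}$ whenever $e\le e'$. For each $\epsilon>0$, some elementary component admits a mechanism with
\[
\pi(a,b)=s(x_{\beta(b)}(a),a)-U_{\beta(b)}(a)-\epsilon .
\]
\end{lemma}

\begin{proof}
Take $Y=\cE\sqcup\{y_0\}$ and $u^B(e,b)=-\epsilon-M\mathbf 1\{e\not\le\beta(b)\}$, where $M=\max_eU_e(\oa)$. With $e=\beta(b)$, give type $(a,b)$ the allocation $x_e(a)$, the instrument $e$, and the price $u(x_e(a),a)-U_e(a)-\epsilon$. Its payoff is $U_e(a)\ge0$. An option with instrument $e'\le e$ gives it at most $U_{e'}(a)\le U_e(a)$. Any other option gives it at most $0$.
\end{proof}

Next we discretize. For $k\ge1$, cut $A$ along the dyadic grid of mesh $2^{-k}$, and merge each run of null pieces into an adjacent piece of positive probability. This gives cells $I_1<\dots<I_n$ with $f_i=F(I_i)>0$. Put $G_i=\sum_{j>i}f_j$. Let $\beta$ round each coordinate of $b$ down to the grid, let $\cE=\beta(B)$, and set
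\[
m(i,e)=\mu\big(a\in I_i,\ \beta(b)=e\big).
\]
Each sequence $h_1\le\dots\le h_n$ in $\cE$ defines a \df{path law} $m^h$, which puts mass $f_i$ on $(i,h_i)$. Let $d_k$ be the total variation distance from $m$ to the convex hull of the path laws. The appendix proves the following lemma.

\begin{lemma}\label{l:approx}
(a) If $d(\mu)=0$, then $\mu$ is positively correlated. (b) $d(\mu)\le\liminf_kd_k$.
\end{lemma}

The next lemma is the key step. It produces payments in $[0,1]$ whose cumulative sums are ordered in $e$ and end at a common total.

\begin{lemma}[Certificate]\label{l:cert}
Let $0\le\gamma<d(\mu)$. For some discretization, there are numbers $p_i(e)\in[0,1]$ and $w\in[0,1]$ such that:
\begin{itemize}
\item[(a)] $W_i(e):=\sum_{j\le i}f_jp_j(e)$ is nondecreasing in $e$ for each $i$;
\item[(b)] $W_n(e)=w$ for all $e$;
\item[(c)] $\sum_{i,e}m(i,e)p_i(e)>w+\gamma$.
\end{itemize}
\end{lemma}

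\begin{proof}
Choose $k$ with $d_k>\gamma$. For probability vectors, $\|m-m'\|=\max_{0\le g\le1}\sum g\,(m-m')$. The minimax theorem therefore gives numbers $g_i(e)\in[0,1]$ with
\[
\sum_{i,e}m(i,e)g_i(e)=w+d_k,\qquad\text{where }w:=\max_{h_1\le\dots\le h_n}\sum_if_ig_i(h_i).
\]
Let $H_0=0$ and
\[
H_i(e)=\max_{e'\le e}\big[H_{i-1}(e')+f_ig_i(e')\big].
\]
Thus $H_i(e)$ is the best score of a path $h_1\le\dots\le h_i\le e$. Each $H_i$ is nondecreasing, and $H_n\le w$. Moreover,
\[
f_ig_i(e)\le H_i(e)-H_{i-1}(e)\le f_i .
\]
The left inequality comes from taking $e'=e$. The right one uses the monotonicity of $H_{i-1}$.

To make the totals equal, set $W_i(e)=\max\{H_i(e),\,w-G_i\}$. Then $W_0=0$, $W_n=w$, and each $W_i$ is nondecreasing. Both arguments of the maximum have their $i$th increment in $[f_ig_i(e),f_i]$, so the maximum does too. Hence $p_i(e):=(W_i(e)-W_{i-1}(e))/f_i$ lies in $[g_i(e),1]$, which gives (c).
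\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}(iii)]
Take $p$ and $w$ from Lemma~\ref{l:cert}. We use the equal-revenue values $\phi_i=1/G_{i-1}$ for $1\le i\le n$, with $\phi_{n+1}=\infty$. Put $\kappa=1/(w+\sum_iif_i)$. Let $T_0=x_0=0$, and for $i\ge1$ define
\[
T_i(e)=\kappa\,\big(i+p_i(e)\big),\qquad x_i(e)=\sum_{j\le i}G_{j-1}\big(T_j(e)-T_{j-1}(e)\big).
\]
Both are nondecreasing in $i$. Summation by parts gives $x_i=G_iT_i+\sum_{j\le i}f_jT_j$, so $x_n=1$ by (b).

Consider the menu $\{(x_i(e),T_i(e))\}_{i=0}^n$. Its $j$th upgrade has unit price $\phi_j$. A buyer with value in $[\phi_i,\phi_{i+1})$ therefore finds option $i$ optimal. For $0\le i<n$, the buyer's payoff at the value $\phi_{i+1}$ is
\[
\phi_{i+1}x_i(e)-T_i(e)=\frac{\kappa}{G_i}\Big(\sum_{j\le i}jf_j+W_i(e)\Big),
\]
which is nondecreasing in $e$ by (a). The payoff is affine between these values and has slope $1$ above $\phi_n$. So it is nondecreasing in $e$ at every value at least $\phi_1=1$.

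Fix $0<\eta<\min_i(\phi_{i+1}-\phi_i)$. Choose nonempty compact sets $K_i\subseteq I_i$ whose union has probability at least $1-\eta$. Since $\max K_i<\min K_{i+1}$, there is a continuous, strictly increasing $\phi:A\to[1,\phi_n+\eta]$ that maps each $K_i$ into $[\phi_i,\phi_i+\eta]$. With $u=s=\phi(a)x$, the menus define feasible pairs with ordered rents. Lemma~\ref{l:test}, with $\epsilon=\eta$, gives a mechanism with
\[
\pi(a,b)=T_i(\beta(b))-\eta\qquad\text{whenever }\phi(a)\in[\phi_i,\phi_{i+1}).
\]
Its spread is at most $\kappa$. As $\eta\to0$, by (c),
\[
\Pi\to\sum_{i,e}m(i,e)T_i(e)=1+\kappa\Big(\sum_{i,e}m(i,e)p_i(e)-w\Big)>1+\gamma\kappa .
\]

Since $s=\bar s$, we have $\bar V=V$. This is the best revenue from a posted price (Myerson 1981; Riley and Zeckhauser 1983). A price above $\phi_{i-1}+\eta$ sells with probability at most $G_{i-1}+\eta$. Thus $\bar V\le\max_i(\phi_i+\eta)(G_{i-1}+\eta)$, and the right side tends to $1$. For small $\eta$, we get $\Pi>\bar V+\gamma\kappa\ge\bar V+\gamma\sigma$.
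\end{proof}

\subsection{The Exact Conditions}

Call $c\in X$ a \df{record} for $a$ if $s(c,a)=\bar s(c,a)$. Call it a \df{strict record} if $s(c,a)>s(x,a)$ for all $x<c$ in $X$. The records of a type form a closed set, and $\ell(c,a)$ is always a strict record for $a$. Consider the following property:
\begin{itemize}
\item[(R)] If $a<a'$ and $c$ is a strict record for $a$, then some maximizer of $s(\cdot,a')$ on $X_c(a')$ is at least $c$.
\end{itemize}
For $a'<\oa$, the conclusion says that $c$ is a record for $a'$.

\begin{lemma}\label{l:rec}
(a) Suppose that (R) holds and that $x(a)$ is a strict record for each $a$. Let $z(a)=\sup_{r\le a}x(r)$ for $a<\oa$, and let $z(\oa)$ be the largest maximizer of $s(\cdot,\oa)$. Then $z$ is nondecreasing and $s(z(a),a)\ge s(x(a),a)$ for all $a$.
(b) The cap condition is equivalent to (R).
\end{lemma}

\begin{proof}
(a) By (R), $z(\oa)\ge x(r)$ for all $r<\oa$, so $z$ is nondecreasing. For $a<\oa$, every $x(r)$ with $r\le a$ is a record for $a$. Hence $z(a)$ is a record for $a$, and $z(a)\ge x(a)$ gives the inequality. At $\oa$ the inequality is immediate.

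(b) Given (R), apply (a) to $x(a)=\ell(c,a)$ to obtain the rule required for the cap $c$. Conversely, let $c$ be a strict record for $a<a'$. The rule for the cap $c$ must choose $c$ at $a$, so it chooses at least $c$ at $a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
(i) Let $\bar z$ attain $\bar V$, and apply Lemma~\ref{l:rec}(a) to $x(a)=\ell(\bar z(a),a)$. The resulting rule satisfies $z(a)\le\bar z(a)$ for $a<\oa$, so $R_z\le R_{\bar z}$. It also satisfies $s(z(a),a)\ge\bar s(\bar z(a),a)$. Hence $V=\bar V$. If $\mu$ is positively correlated, \eqref{eq:nu} gives $\Pi\le V+\E_\mu s^B$. Since $V$ is attained, the remaining claims follow.

(ii) Let (R) fail at $a_1<a_2$ and $c$. Let $F$ be uniform on the set $\{a_1,a_2,\oa\}$, and put $S=\int\max_{x\in X_c(a)}s(x,a)\dd F$. For $k\ge1$, define
\[
u_k(x,a)=(a-\ua)\big[(x-\ux)/k+k(x-c)_+\big],
\]
and let $V_k,\bar V_k$ be the associated values. The rule that assigns $c$ below $\oa$ and $\ox$ at $\oa$ shows that $\bar V_k\ge S-O(1/k)$.

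Suppose that $V_k=\bar V_k$ for all $k$, and let $z_k$ attain $V_k$. The rents of type $\oa$ are then bounded in $k$. They are at least $k(\oa-a)(z_k(a)-c)_+$ for every $a$. So a subsequence of $z_k$ converges, on the support of $F$, to a nondecreasing $z$ with $z(a)\in X_c(a)$ and $\int s(z(a),a)\dd F\ge S$. At each support point, $z(a)$ must then maximize $s(\cdot,a)$ on $X_c(a)$. Thus $z(a_2)\ge z(a_1)=c$, which contradicts the failure of (R). So $V_k<\bar V_k$ for some $k$, and Theorem~\ref{t:bound}(ii) applies with a small $\epsilon>0$.

(iii) By Lemma~\ref{l:approx}(a), $d(\mu)>0$. Apply Theorem~\ref{t:bound}(iii) with $\gamma=0$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Monopoly Pricing with Queues}

Let $b\in\{0,1\}$ indicate whether a customer is patient, and let $r(a)$ be the patient share at value $a$. Then
\[
d(\mu)=\inf\Big\{\int|r-\rho|\dd F:\ \rho:A\to[0,1]\text{ nondecreasing}\Big\},
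\]
which is the error of the best monotone fit to $r$.

Consider a quality-pricing problem as in Mussa and Rosen (1978), with $u=ax$, $v=-x^2/2$, $X=[0,2]$, and $a$ uniform on $[1,2]$. The optimal quality $2a-2$ is strictly increasing. By Theorems~\ref{t:exact} and~\ref{t:smooth}, some costly component raises profit unless $r$ agrees almost everywhere with a nondecreasing function. A dip in patience over any short range of values suffices. If $r(a)=2-a$, then $d(\mu)=\frac14$. The gain from costly screening is then at most a quarter of the spread, and this ratio can be approached.

\subsection{Selection Markets}

Let $X=[0,1]$, $u=ax$, and $v=-C(a)x$, where $C$ is a continuous cost of service. Then $\bar s=(a-\min\{a,C(a)\})x$. Under positive correlation, costly screening can therefore do no better than lower the cost of each type to $\min\{a,C(a)\}$. The principal achieves this, when $b=a$, by paying inefficient customers to leave and using tests to restrict who can claim the payment.

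By Corollary~\ref{c:peak}, costly screening is useless for all positively correlated distributions if and only if there are no types $a<a'$ with $C(a)<a$ and $C(a')>a'$.

\section{Conclusion}\label{s:conc}

Costly screening has two sources of value. It can remove upward incentive constraints, which is worth at most $\bar V-V$. It can also exploit departures from positive correlation, which adds at most $d(\mu)$ per unit of spread. Both limits are sharp, and they yield the exact hypotheses for Yang's theorem.

Our converses choose the instrument, so they do not decide whether a particular given instrument is useful. For a given problem whose optimum pools some types, Theorem~\ref{t:smooth} gives a necessary condition for costly screening to be useless, but not a characterization.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{l:approx}}

Fix a cube containing $B$ and all its roundings. We claim that every sequence $Q^k$ of nondecreasing kernels into the cube has a subsequence that converges weakly, at every $a$, to a nondecreasing kernel $Q$.

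Measure coordinates from the lowest corner of the cube. Each monomial $g$ is then nondecreasing on the cube, so the functions $a\mapsto\int g\dd Q^k_a$ are nondecreasing and uniformly bounded. Helly's theorem and a diagonal argument give a subsequence along which they converge for all $a$ and all monomials. Polynomials are dense in the continuous functions, so $Q^k_a$ converges weakly to some $Q_a$, and $Q$ is measurable. The stochastic order is closed under weak limits (Kamae, Krengel, and O'Brien 1977), which proves the claim. By dominated convergence, $F\otimes Q^k\to F\otimes Q$ weakly.

For (a), apply the claim to positively correlated laws that converge to $\mu$ in total variation.

For (b), lift each law on pairs $(i,e)$ to a law on pairs $(a,e)$ by drawing $a$ from $F(\cdot\mid I_i)$. Let $\mu_k$ be the lift of $m$, and let $\nu_k$ be the lift of a nearest mixture of path laws. Then $\|\mu_k-\nu_k\|=d_k$. Also, $\nu_k=F\otimes Q^k$ for a nondecreasing kernel supported on $\cE$.

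A draw from $\mu_k$ can be obtained from a draw from $\mu$ by moving each coordinate, almost surely, by at most $2^{-k}$. So $\mu_k\to\mu$ weakly. Pass to a subsequence along which $d_k$ tends to its lower limit and $Q^k\to Q$. Every $Q_a$ is supported on $B$, so $\nu=F\otimes Q$ is a positively correlated law on $A\times B$. Total variation is weakly lower semicontinuous. Hence $d(\mu)\le\|\mu-\nu\|\le\liminf d_k$. \qed

\subsection{Proof of Corollary~\ref{c:peak}}

Assume \eqref{eq:E}, and let $c$ be a strict record for $a<a'$. Then $c$ is at most the least maximizer of $s(\cdot,a)$, and hence at most the largest maximizer of $s(\cdot,a')$. By quasiconcavity, $s(\cdot,a')$ is nondecreasing up to that point. So (R) holds, and $V=\bar V$.

Suppose that \eqref{eq:E} fails at $a_1<a_2$. Give these types probabilities $1-\lambda$ and $\lambda$, and let $z_\lambda$ attain $V$. Every rule leaves $a_1$ a rent of at least $\Delta(\ux;\ua,a_1)$. Equality holds for the rule that assigns $\ux$ below $a_1$ and a maximizer of $s(\cdot,a_1)$ from $a_1$ on. All surpluses and rents in \eqref{eq:V} are uniformly bounded, so $s(z_\lambda(a_1),a_1)\to\max s(\cdot,a_1)$ as $\lambda\to0$. For small $\lambda>0$, therefore,
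\[
z_\lambda(a_2)\ge z_\lambda(a_1)>\max\argmax_x s(x,a_2).
\]
Then $\bar s>s$ at $(z_\lambda(a_2),a_2)$, which gives $\bar V>V$. \qed

\subsection{Proof of Theorem~\ref{t:smooth}}

\paragraph{Step 1: The first-order condition.} By \eqref{eq:sand}, $R_z(a)=\int_{\ua}^au_a(z(r),r)\dd r$. Let $x^*$ be the given optimal rule. After a change at countably many points, it is right-continuous. Let $\pi^*(a)$ be its ex post profit. Derivatives below are evaluated along $x^*$ unless arguments are shown.

Write $J=[j_0,j_1]$, with interior $J^\circ$, and put $O=(x^*(j_0+),x^*(j_1-))$. Then $x^*(a)\in O$ exactly when $a\in J^\circ$. Since $x^*$ is strictly increasing on $J^\circ$, its generalized inverse $\tau:O\to J^\circ$ is continuous and satisfies $\tau(x^*(a))=a$. It tends to $j_0$ and $j_1$ at the endpoints of $O$.

For $\psi\in C^1_c(O)$ and small $|\delta|$, the rule $z=x^*+\delta\psi(x^*)$ is nondecreasing and takes values in $X$. Put $\rho_\psi(a)=\int_{\ua}^au_{ax}\psi(x^*)\dd r$. Uniformly in $a$,
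\begin{equation}\label{eq:exp}
R_z=R_{x^*}+\delta\rho_\psi+o(\delta),\qquad s(z,a)-R_z=\pi^*+\delta\big[s_x\psi(x^*)-\rho_\psi\big]+o(\delta).
\end{equation}
Optimality and Fubini's theorem give $\int[s_xf-(1-F)u_{ax}]\,\psi(x^*)\dd a=0$. For each $\chi\in C_c(J^\circ)$, the function $\chi\circ\tau$ is a uniform limit of such $\psi$. So the bracket vanishes almost everywhere on $J^\circ$. By right-continuity,
\begin{equation}\label{eq:foc}
s_xf=(1-F)u_{ax}\qquad\text{on }J^\circ .
\end{equation}

\paragraph{Step 2: A smooth certificate.} Apply Lemma~\ref{l:cert} to $\mu_J$ with the constant $\gamma/F(J)$. Let $P_e=p_i(e)-w$ on $I_i$ and $P_e=0$ outside $J$. Put $Z_e(a)=\int_{\ua}^aP_e\dd F$. Then $Z_e$ vanishes outside $J^\circ$, and
\begin{equation}\label{eq:cert}
-w\le P_e\le1-w,\qquad Z_e\text{ is nondecreasing in }e,\qquad\Gamma:=\E_\mu P_{\beta(b)}(a)>\gamma .
\end{equation}

We may assume that $Z_e\in C^1_c(J^\circ)$. To see this, regard $Z_e$ as a function of $q=F(a)$, extended by zero to $\R$, so that $P_e=\mathrm dZ_e/\mathrm dq$. Let $q_0=(F(j_0)+F(j_1))/2$. Replace $Z_e(q)$ by $\lambda Z_e(q_0+(q-q_0)/\lambda)$ with $\lambda<1$, and convolve with a narrow nonnegative mollifier. These operations preserve the first two properties in \eqref{eq:cert}. They can be chosen to change each of the finitely many $P_e$ arbitrarily little in $L^1(F)$, which preserves the third.

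\paragraph{Step 3: The perturbed menus.} Define $\omega_e=Z_e/(1-F)$ on $J^\circ$ and $\omega_e=0$ elsewhere. Then $\omega_e$ is nondecreasing in $e$, and $(1-F)\omega_e'/f-\omega_e=P_e$. The function
\[
\psi_e(x)=\omega_e'(\tau(x))\,/\,u_{ax}(x,\tau(x))
\]
belongs to $C_c(O)$. By \eqref{eq:foc}, it satisfies
\[
\rho_{\psi_e}=\omega_e,\qquad s_x\psi_e(x^*)-\rho_{\psi_e}=P_e .
\]
Fix $\eta>0$. Replace $\psi_e$ by a uniformly close element of $C^1_c(O)$, so that both identities hold within $\eta$.

Let $\operatorname{rk}(e)$ be the number of points $e'\ne e$ in $\cE$ with $e'\le e$. For small $\delta>0$, set
\[
x_e=x^*+\delta\psi_e(x^*),\qquad U_e=R_{x_e}+4\delta\eta\operatorname{rk}(e).
\]
These pairs are feasible. By \eqref{eq:exp}, $|R_{x_e}-R_{x^*}-\delta\omega_e|\le2\delta\eta$, so $U_e$ is nondecreasing in $e$. Lemma~\ref{l:test}, with $\epsilon=\delta\eta$, gives a mechanism with
\[
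\big|\pi(a,b)-\pi^*(a)-\delta P_{\beta(b)}(a)\big|\le K\delta\eta,\qquad K=4|\cE|+3 .
\]
Thus $\Pi-V\ge\delta(\Gamma-K\eta)$ and $\sigma\le\delta(1+2K\eta)$. Since $\Gamma>\gamma$, a small enough $\eta$ gives $\Pi>V+\gamma\sigma$. \qed

\subsection{Proof of Theorem~\ref{t:lottery}}

Extend functions of $x$ to lotteries by taking expectations. Inequality \eqref{eq:down} and Lemma~\ref{l:test} hold for lotteries, with the same proofs. We use the following consequence.

\begin{itemize}
\item[($*$)] Let $F$ be supported in $\{a_1<\dots<a_n\}$, where $a_1=\ua$. Suppose that lotteries and rents for these $n$ types are downward feasible among them and earn more than $V^L$. Then $(u,s)$ is not robust to lotteries.
\end{itemize}
Indeed, take $B=\{1,\dots,n\}$, with $b=i$ when $a=a_i$. For each $e\in B$, let every type in $A$ choose among the first $e$ contracts, with $a_e$ choosing its own. This gives feasible pairs with ordered rents, and Lemma~\ref{l:test} applies.

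\paragraph{Part (i).} For $r\in[g(\ux),g(\ox)]$, define
\[
\hat u(r,a)=\xi(a)+r\phi(a),\qquad\hat s(r,a)=\max\{s(p,a):\ p\text{ a lottery on }X,\ g(p)=r\}.
\]
The function $\hat u$ satisfies our assumptions. Each $\hat s(\cdot,a)$ is concave and upper semicontinuous on an interval, and hence continuous. Since $|\hat s(r,a)-\hat s(r,a')|\le\max_x|s(x,a)-s(x,a')|$, the function $\hat s$ is jointly continuous. Its maximizers at $a$ form the convex hull of $g(\argmax s(\cdot,a))$. So $\hat s$ satisfies \eqref{eq:E} exactly when $s$ does.

The constraints on rents involve a lottery $p$ only through $g(p)$. Selecting the maximizing lotteries measurably, we obtain $V^L=V(\hat u,\hat s,F)$. By the proof of \eqref{eq:nu}, a stochastic mechanism earns at most $\bar V(\hat u,\hat s,F)$ under positive correlation. If \eqref{eq:E} holds, these two values agree by Corollary~\ref{c:peak}. If it fails, the proof of that corollary gives a two-point $F$ for which they differ. Lemma~\ref{l:value} and ($*$) then show that robustness fails.

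\paragraph{Part (ii).} We may assume that $A$ and $X$ are not singletons, since otherwise $u$ is multiplicative. If every $\Delta(\cdot;\ua,a)$ were an affine function of $\Delta(\cdot;\ua,\oa)$, then $u$ would again be multiplicative. So there is $a_2\in A$ with $\ua<a_2<\oa$ such that $D_1=\Delta(\cdot;\ua,a_2)$ is not an affine function of $D_2=\Delta(\cdot;a_2,\oa)$. Both functions are strictly increasing.

Hence some point mass and some lottery on $\{\ux,\ox\}$ have the same value of $D_2$ but different values of $D_1$. Name these two lotteries $q_1,q_2$ so that $D_1(q_1)>D_1(q_2)$. Put
\[
\zeta_i(x)=\tfrac14\min_{x'\in\operatorname{supp}q_i}|D_2(x)-D_2(x')|,\qquad i=1,2 .
\]
Let $F$ be uniform on $\{\ua,a_2,\oa\}$, and give these types the surpluses
\[
s_1=2D_1+\tfrac12D_2-\zeta_1,\qquad s_2=\tfrac12D_2-\zeta_2,\qquad s_3=D_2 .
\]
Each is strictly increasing in $x$. Define $s$ on $X\times A$ by linear interpolation in $a$.

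Let $(p_i,U_i)_{i\le3}$ be downward feasible. Then
\[
U_1\ge0,\qquad U_2\ge D_1(p_1),\qquad U_3\ge D_1(p_1)+\max\{D_2(p_1),D_2(p_2)\}.
\]
So three times the profit is at most $D_2(\ox)-\Lambda(p_1,p_2)$, where
\[
\Lambda(p_1,p_2)=\zeta_1(p_1)+\zeta_2(p_2)+\tfrac12|D_2(p_1)-D_2(p_2)| .
\]
The function $\Lambda$ is weakly continuous and nonnegative, and it vanishes only at $(q_1,q_2)$. Assigning $(q_1,q_2,\ox)$, with the three rent bounds holding as equalities, is downward feasible and earns $D_2(\ox)/3$.

Full feasibility requires $D_1(p_1)\le D_1(p_2)$. This defines a compact set that excludes $(q_1,q_2)$, so $\Lambda$ is bounded away from zero on it. Hence $V^L<D_2(\ox)/3$, and ($*$) applies. \qed

\begin{ex}[Lotteries with zero costs]\label{e:private}
Let $X=\{0,1,2\}$, $A=\{1,2,3,4\}$, and $v=0$. The probabilities of the types are $(73,5,2,20)/100$, and
\[
u(0,\cdot)=0,\qquad u(1,\cdot)=(1,2,4,5),\qquad u(2,\cdot)=(1,8,11,13).
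\]
Differences are strictly increasing, so the surplus condition holds. Let $\lambda_i$ and $\lambda_i'$ be the probabilities that type $i$ receives $1$ and $2$. Write $i\to j$ for the constraint that $i$ does not imitate $j$.

Add to $100\,\Pi$ the slacks of the constraints $U_1\ge0$, $2\to1$, $3\to1$, $4\to1$, $4\to2$, and $4\to3$, with weights $100,13,13,1,8,11$. The transfers cancel, leaving
\[
100\,\Pi\le17\lambda_1-160\lambda_1'-14\lambda_2-3\lambda_3+100\lambda_4+260\lambda_4'\le277 .
\]
Equality requires $\lambda_1=\lambda_4'=1$, $\lambda_2=\lambda_3=0$, and that all six constraints bind. This forces $U=(0,1,3,4)$, $\lambda_2'=\frac35$, and $\lambda_3'=\frac12$.

This solution is downward feasible, since type $3$ would get $\frac{14}5<3$ by imitating type $2$. It is not feasible, since type $2$ would get $\frac32>1$ by imitating type $3$. The value $V^L$ is attained in a finite linear program, so $V^L<2.77$. By ($*$), costly screening strictly raises profit under positive correlation. \qed
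\end{ex}

\end{document}
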